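\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\tf}{\tilde f}
\newcommand{\tE}{\tilde E}
\newcommand{\tP}{\tilde\Phi}

\title[From Vlasov-Poisson to KdV and ZK for warm ions]
{From Vlasov-Poisson to Korteweg-de Vries and Zakharov-Kuznetsov
at positive ion temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Zakharov-Kuznetsov equation (in 3D, with a magnetic field) and
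the Korteweg-de Vries equation (in 1D) from the collisionless Vlasov-Poisson
system, without a cold ions limit. The background is any smooth, radially
decreasing, compactly supported equilibrium whose sound speed exceeds the speed
of all its ions. Up to the case of equality, this condition is necessary.
The proofs apply to weak solutions and combine a relative entropy with a
space-time bilinear estimate.
\end{abstract}

\section{The long wave scaling for warm ions}

\subsection{The Vlasov-Poisson system near a warm equilibrium}

We study ions in a plasma whose electrons obey the Maxwell-Boltzmann law.
When time and space are measured on the long scale $\eps^{-1/2}$, the
distribution function $f(t,x,v)\ge0$ solves
\begin{equation}\label{VP}
\left\{\begin{aligned}
&\pa_tf+v\cdot\na_xf+\big(E+\eps^{-1/2}\,v\wedge b\big)\cdot\na_vf=0,\\
&E=-\na\Phi,\qquad -\eps\Delta\Phi+e^{\Phi}=\rho:=\int f\,dv .
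\end{aligned}\right.
\end{equation}
Here $x\in\T^d$, $v\in\R^d$, $d\in\{1,3\}$, and $b$ is the first basis vector.
We write $v=(v_1,v_\perp)$ and $\pa_1=\pa_{x_1}$. If $d=1$, all magnetic and
transverse terms are omitted.

We fix an equilibrium $\mu(v)=F(|v|^2/2)$ with $\int\mu\,dv=1$, and assume:
\begin{itemize}
\item[(H1)] $F\in C^\infty([0,\infty))$, and for some $a>0$ we have $F'<0$ on
$[0,a^2/2)$ and $F=0$ on $[a^2/2,\infty)$;
\item[(H2)] $\int\mu(v)\,(a-v_1)^{-2}\,dv>1$.
\end{itemize}
By Jensen's inequality, (H2) holds for instance whenever $a\le1$. Under (H2)
there is a unique \emph{sound speed} $c>a$ such that
\[
I_2=1,\qquad\text{where}\quad I_n:=\int\frac{\mu(v)}{(c-v_1)^n}\,dv .
\]

\subsection{The long wave limit}

We look for waves $\Phi\approx\eps\varphi(\eps t,x-ctb)$ on times
$0\le t\le T/\eps$. The profile $\varphi(\tau,y)$ will solve
\begin{equation}\label{ZK}
\Zc(\varphi):=2I_3\,\pa_\tau\varphi+(3I_4-1)\,\varphi\,\pa_1\varphi
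+\pa_1\big(\Delta+cI_1\Delta_\perp\big)\varphi=0 .
\end{equation}
This is the Zakharov-Kuznetsov (ZK) equation if $d=3$, and the Korteweg-de Vries
(KdV) equation if $d=1$.

For the Euler-Poisson system, such limits were justified by Lannes, Linares and
Saut \cite{LLS}, Guo and Pu \cite{GP} and Pu \cite{Pu}. The kinetic problem was
introduced by Han-Kwan \cite{HK}, whose work is the closest to ours. His system
is \eqref{VP} in the variables $(\eps t,x-tb,v/\eps)$. Using the modulated energy
of \cite{Br,HK11}, he obtained \eqref{ZK} with $c=I_n=1$, which is the case
$\mu=\delta_0$. In the present units, his main theorem \cite[Theorem 3.3]{HK}
propagates a bound $O(\eps^{5/2})$ on a functional that dominates the ion
temperature. The ions must therefore be asymptotically cold.

Later kinetic results are one-dimensional and use collisions. Duan, Yang and Yu
\cite{DYY} treat the strongly collisional Vlasov-Poisson-Landau system. Duan, Li,
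Yang and Yang \cite{DLYY} treat weak collisions, again in a cold ions limit.
We know of no earlier justification of KdV or ZK for the collisionless system
at a fixed positive temperature.

This paper gives such a justification. We construct an approximate solution of
arbitrary order $N$, and show that the relative entropy $H$ of a weak solution
with respect to it satisfies
\[
H(t)\le C\big(H(0)+\eps^N\big),\qquad 0\le t\le T/\eps .
\]
The wave itself has an entropy of order $\eps^2$. In 1D we only need
$H(0)=o(\eps^2)$, which is the natural condition. In 3D we need
$H(0)=o(\eps^6)$, and we do not know whether $o(\eps^2)$ suffices.

The difficulty is a term $\eps\iint\beta(t,x)g(v_1)\tf\,\tE_1$ in the evolution
of $H$, where $\tf$ and $\tE$ are the errors. The entropy bounds it only by
$\sqrt\eps H$, which is useless on times of order $1/\eps$. For cold ions $g$ is
in effect constant, and the Poisson equation allows an integration by parts.
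For warm ions in 1D, we remove this term with a weight, in the spirit of the
symmetrizers for one-bump profiles \cite{BB}. In 3D the wave makes the
distribution anisotropic and this argument breaks down. We show instead that the
missing factor $\sqrt\eps$ is recovered after integration in time
(Lemma~\ref{key}). This is the main new ingredient.

Our entropy is a time-dependent version of the energy-Casimir functionals used
by Rein \cite{Rein} and by Han-Kwan and Hauray \cite{HKH}. We also use velocity
averaging \cite{GLPS} together with a Penrose-type lower bound, as in
\cite{HKR}. Undamped linear waves around compactly supported equilibria are
studied, for electrons, by Nguyen \cite{Ng}.

\subsection{Organization of the paper}

Section~\ref{s2} contains the approximate solution and the entropy inequality,
in both dimensions. Section~\ref{s3} treats KdV. The main result,
Theorem~\ref{main}, is stated and proved in Section~\ref{s4}. Appendix A shows
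that no wave survives if the inequality in (H2) is reversed. Appendix B returns
to cold ions and replaces the remainder in \cite[Theorem 3.3]{HK} by an
arbitrary power of $\eps$.

\section{The approximate solution and the relative entropy}\label{s2}

\subsection{Preliminaries}

The energy of \eqref{VP} is
\[
\mathcal E=\frac12\iint|v|^2f+\frac\eps2\int|\na\Phi|^2
+\int\big(\Phi e^\Phi-e^\Phi+1\big).
\]
A \emph{weak solution} is a distributional solution
$0\le f\in L^\infty_t(L^1\cap L^\infty)$ such that
$\mathcal E(t)\le\mathcal E(0)<\infty$ for all $t$. Global weak solutions exist
for all non-negative data in $L^1\cap L^\infty$ with finite energy; see
\cite{Bou} and \cite[Theorem 3.1]{HK}, where the normalization of the mass is
immaterial.

For a weak solution, $\rho\in L^\infty_tL^{5/3}$, so that
$\Phi\in L^\infty_tW^{2,5/3}$ and $\rho E\in L^\infty_tL^1$. By the
DiPerna-Lions theorem \cite{DL}, a bounded solution of a transport equation with
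a divergence-free $L^1_tW^{1,1}_{\rm loc}$ field is renormalized. Thus, for
$Q\in C^1$ with $Q(0)=0$, the function $Q(f)$ solves the same transport equation
as $f$. Both $\iint Q(f)$ and $\|f\|_\infty$ are conserved.

The following objects are fixed from now on:
\begin{itemize}
\item a solution $\varphi\in C^\infty([0,T]\times\T^d)$ of \eqref{ZK}, of any
size, and $\beta(t,x):=\varphi(\eps t,x-ctb)$;
\item an integer $N\ge7$ and a constant $K$;
\item radii $a<a_1<a_2<c$, the ball $B=\{|v|<a_2\}$, and a radial cutoff
$\chi\in C_c^\infty(B;[0,1])$ equal to $1$ for $|v|\le a_1$;
\item a smooth extension of $F$ to $\R$, with $F'<0$ on $(-\infty,0]$, which is
affine near $-\infty$.
\end{itemize}
Smooth data give smooth solutions of \eqref{ZK} for some $T>0$ if $d=3$
\cite[Theorem 3.2]{HK}, and for all $T$ if $d=1$ \cite{Bour}. Constants depend
only on the objects above and on $\mu$, and $\eps$ is always small enough.
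We set
\[
\Omega=(v\wedge b)\cdot\na_v,\qquad
D_0=\pa_t+v\cdot\na_x+\eps^{-1/2}\Omega,\qquad \Lambda=1-\eps\Delta .
\]

\subsection{Derivation of the approximate solution}

Rather than expanding $f$, we expand an approximate invariant $\omega_*$ of the
particle motion.

\begin{prop}\label{app}
There are smooth functions $p(t,x,v)$, vanishing for $v\notin B$, and
$\Phi_*(t,x)$, defined for $0\le t\le T/\eps$, with the following properties. Set
\[
\omega_*=\tfrac12|v|^2+\eps p,\quad f_*=F(\omega_*),\quad
D_*=D_0-\na\Phi_*\cdot\na_v,\quad r=D_*\omega_* .
\]
\begin{enumerate}
\item In every $C^k$ norm, $\Phi_*=\eps\beta+O(\eps^2)$ and
$p=\chi\frac{v_1}{v_1-c}\beta+O(\sqrt\eps)$. If $d=1$, the last remainder is
$O(\eps)$.
\item $-\eps\Delta\Phi_*+e^{\Phi_*}=\rho_*:=\int f_*\,dv$.
\item $|r|\le C\eps^N$ for $|v|\le a_1$, and $|r|\le C\eps(1+|v|)$ for all $v$.
\end{enumerate}
\end{prop}

\begin{proof}
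Let $\delta=\sqrt\eps$, $\tau=\eps t$, $y=x-ctb$, $\ell=v\wedge b$ and
$s=v_1-c$. Note that $s$ does not vanish on $\overline B$. For $v\in B$ we try
\[
\Phi=\eps\phi(\tau,y),\qquad
\omega=\tfrac12|v|^2+\eps\phi(\tau,y)+\eps W(\tau,y+\delta\ell,v).
\]
The guiding center $X=y+\delta\ell$ moves with velocity
$sb+\delta E\wedge b$. Put $\phi^\sharp(\tau,X,v)=\phi(\tau,X-\delta\ell)$.
Then $\omega$ is constant along characteristics if and only if
\begin{equation}\label{V}
\begin{aligned}
\delta^{-1}\Omega W+s\pa_1W={}&c\pa_1\phi^\sharp
-\delta^2\pa_\tau(W+\phi^\sharp)+\delta^2\na\phi^\sharp\cdot\na_vW\\
&+\delta^3(\na\phi^\sharp\wedge b)\cdot\na W .
\end{aligned}
\end{equation}
The Poisson equation for $F(\omega)$ reads
\[
P:=\delta^{-2}\Big(\int F(\omega)\,dv-e^{\delta^2\phi}\Big)+\delta^2\Delta\phi=0 .
\]
We solve both equations in formal series $\phi=\sum\delta^j\phi_j$ and
$W=\sum\delta^jW_j$ with smooth coefficients, taking $\phi_0=\varphi$ and
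$\phi_1=0$. Let $\Pi$ be the average over rotations of $v_\perp$, and let
$G=\Pi W$. A bar denotes the mean in the first space variable, and
$\phi^\circ=\phi-\bar\phi$. By \eqref{ZK}, $\bar\varphi$ does not depend on $\tau$.

\medskip\noindent{\bf Study of the transport equation.}
Given $\phi$, equation \eqref{V} determines $W_j$ recursively in three stages.
The order $\delta^{j-1}$ gives $(1-\Pi)W_j$ by inverting $\Omega$. The order
$\delta^j$ gives $G_j^\circ$ by inverting $s\pa_1$. The order $\delta^{j+2}$,
after both averages, gives $\pa_\tau\bar G_j$. This last equation is explicit,
because $\overline{\Pi(\na\varphi\cdot\na_v\bar G_j)}=0$. We integrate it with
$\bar G+\bar\phi=(v_1/s)\bar\varphi$ at $\tau=0$.

Thus $W_j$ depends only on $\phi_0,\dots,\phi_j$. We write $\Oc(\delta^n)$ for a
series whose $j$-th coefficient vanishes for $j<n$ and depends only on
$\phi_0,\dots,\phi_{j-n}$. Since $\Omega v_\perp=\ell$,
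\[
(1-\Pi)W=-\delta^2c\,v_\perp\cdot\na\pa_1\phi+\Oc(\delta^3).
\]
We have $\Pi\ell=0$ and $\Pi(\ell\cdot\na)^2=\frac12|v_\perp|^2\Delta_\perp$.
Also $\Pi\big((\ell\cdot\na)(v_\perp\cdot\na)\big)=0$, because the matrix
$\Pi(\ell\otimes v_\perp)$ is antisymmetric. Set $M=G-c\phi/s$ and
$J=(\na\phi\wedge b)\cdot\na M$. Applying $\Pi$ to \eqref{V} gives
\begin{equation}\label{M1}
s\pa_1M=\delta^2\Big\{\frac c4|v_\perp|^2\pa_1\Delta_\perp\phi
-\pa_\tau(G+\phi)+\pa_1\phi\,\pa_{v_1}G+\delta J\Big\}+\Oc(\delta^4).
\end{equation}
Hence $M^\circ=\Oc(\delta^2)$, and therefore
$\overline{\pa_1\phi\,\pa_{v_1}G}=\Oc(\delta^2)$. The mean of \eqref{M1} now yields
\begin{equation}\label{M2}
M=\frac{v_1}s(\bar\varphi-\bar\phi)+\delta\int_0^\tau\bar J\,d\tau'+\Oc(\delta^2).
\end{equation}

\medskip\noindent{\bf Study of the Poisson equation.}
Below, $F'$ and $F''$ are evaluated at $|v|^2/2$ and the integrals are in $v$.
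Since $\int F'v_1/s=I_2=1$, the same averages give
\begin{equation}\label{P1}
P=\int F'M+\delta^2\Big\{\frac14\int F'|v_\perp|^2\Delta_\perp G
+\frac12\int F''(G+\phi)^2-\frac{\phi^2}2+\Delta\phi\Big\}+\Oc(\delta^4).
\end{equation}
Integration by parts shows that
\begin{gather*}
\frac12\int\frac{F'|v_\perp|^2}s=I_1,\qquad -\int\frac{F'v_1}{s^2}=2I_3,\qquad
\int\Big(\frac{F''v_1^2}{s^2}-\frac{cF'}{s^3}\Big)=3I_4,\\
\int\frac{F'\pa_{v_1}M+v_1F''M}s=\int\frac{F'M}{s^2}.
\end{gather*}
Differentiating \eqref{P1} and inserting \eqref{M1}, we obtain
\begin{equation}\label{P2}
\pa_1P=\delta^2\Big\{\Zc(\phi)+\int F'\Big(\frac{\delta J-\pa_\tau M}s
+\frac{M\pa_1\phi}{s^2}\Big)\Big\}+\Oc(\delta^4).
\end{equation}

\medskip\noindent{\bf Conclusion.}
By \eqref{M2}, $M_0=M_1=0$. Hence $P_0=P_1=0$ and $\pa_1P_2=\pa_1P_3=0$.
Let $j\ge2$, and suppose that $\phi_0,\dots,\phi_{j-1}$ are known. By \eqref{M2}
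and \eqref{P1}, $\bar P_j$ is $-\bar\phi_j$ plus a known function. We choose
$\bar\phi_j$ so that $\bar P_j=0$, and $M_j$ is then known. By \eqref{P2},
\[
\pa_1P_{j+2}=\Zc'(\varphi)\phi_j^\circ+S_j
\]
with $S_j$ known. Taking $\phi_j^\circ=0$ shows that $\bar S_j=0$. The linear
equation $\Zc'(\varphi)\phi_j^\circ=-S_j$ with zero data has a smooth solution
on $[0,T]$ by $H^k$ energy estimates, and this solution has zero mean.
By induction, $P=0$.

We truncate both series at a high order and set
$p=\chi\,[\phi(\tau,y)+W(\tau,y+\delta\ell,v)]$. Since $W_0=c\varphi/s$ and
$W_1=0$, this function satisfies (1). We define $\Phi_*$ by (2). The maximum
principle, applied to the equation for $\Phi_*-\eps\phi$ and to its
derivatives, gives $\Phi_*-\eps\phi=O(\eps^N)$ in every $C^k$. This proves (1)
and the first bound in (3). The second bound follows from
$\Omega p=O(\sqrt\eps)$.
\end{proof}

\subsection{The relative entropy}

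For $f\ge0$ and $\omega\in\R$, let
\begin{equation}\label{R}
R(f,\omega)=\sup_{z\in\R}\int_0^z\big(F(\omega+z')-f\big)\,dz'
=Q(f)+f\omega+\int_\omega^\infty F,
\end{equation}
where $Q(f)=-\int_0^fF^{-1}$ belongs to $C^1([0,\infty))$. Then $R\ge0$ and
$\pa_\omega R=f-F(\omega)$. Taylor's formula in the supremum gives, for all $z$,
\begin{equation}\label{Fen}
|z|\,|f-F(\omega)|\le R(f,\omega)
+\min\big(Cz^2,\ \tfrac12|F'(\omega)|z^2+C|z|^3\big).
\end{equation}
Moreover $R(f,\omega)\ge(\omega-a^2/2)f$ when $\omega\ge a^2/2$. The
\emph{relative entropy} is
\[
H(f|\omega,\Psi)=\iint R(f,\omega)+\frac\eps2\int|\na(\Phi-\Psi)|^2
+\int\big(e^\Phi(\Phi-\Psi)-e^\Phi+e^\Psi\big).
\]
We write $H(t)=H(f(t)|\omega_*(t),\Phi_*(t))$. We also set $\tf=f-f_*$,
$\tP=\Phi-\Phi_*$, $\tE=-\na\tP$, and
\[
\tilde\rho=\rho-\rho_*=\rho_{\rm in}+\rho_{\rm out},\qquad
\rho_{\rm in}=\int\chi\tf\,dv,\qquad \rho_{\rm out}=\int(1-\chi)f\,dv .
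\]

\begin{lem}\label{coer}
If $\|f\|_\infty\le K$ and $H\le h\le K\eps^2$, then
\[
\|\tf\|_2^2+\iint_{|v|\ge a_1}(1+|v|^2)f+\|\tP\|_2^2+\eps\|\tE\|_2^2\le Ch .
\]
Moreover $\int\rho_{\rm out}^n\le Ch$ for $1\le n\le5/3$, and
$\|\tP\|_\infty\le C\eps^{-9/10}\sqrt h$.
\end{lem}

\begin{proof}
The bounds on $\tf$, on the tail of $f$ and on $\tE$ follow from the properties
of $R$ and the definition of $H$. The usual interpolation between $\|f\|_\infty$
and moments bounds $\rho_{\rm out}$. Thus $\|\tilde\rho\|_{5/3}\le C\sqrt h$.

The kernel of $\Lambda^{-1}$ has $L^{5/2}$ norm at most $C\eps^{-9/10}$. So
$\psi=\Lambda^{-1}\tilde\rho$ satisfies
$\|\psi\|_\infty\le C\eps^{-9/10}\sqrt h$, which is small. Since
\[
-\eps\Delta(\tP-\psi)+e^{\Phi_*}(e^{\tP}-1)=\psi,
\]
the maximum principle gives $\|\tP\|_\infty\le C\|\psi\|_\infty$. The last term
of $H$ is then comparable to $\|\tP\|_2^2$.
\end{proof}

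With $g(v_1)=-c/(v_1-c)^2$, the two terms that will need care are
\[
\Bc=\iint\beta\,g\,\chi\tf\,\tE_1,\qquad
\Bc'=\iint\beta\,\frac{v_1}{v_1-c}\,f\,\tE\cdot\na\chi .
\]

\begin{lem}\label{ent}
Let $f$ be a weak solution with $\|f(0)\|_\infty\le K$. There is an absolutely
continuous function $H^+\ge H$, with $H^+(0)=H(0)$, such that
\[
\frac{d}{dt}H^+=\eps(\Bc+\Bc')+O(\eps h)
\]
at almost all times where $H\le h$, for any $h\in[\eps^N,\eps^2]$.
\end{lem}

\begin{proof}
By \eqref{R} and the Poisson equation,
\[
H=\mathcal E+\iint Q(f)+\iint(\eps p-\Phi_*)f+\iint\!\int_{\omega_*}^\infty F
+\int\Big(\frac\eps2|\na\Phi_*|^2+e^{\Phi_*}-1\Big).
\]
We define $H^+$ by replacing $\mathcal E(t)$ with $\mathcal E(0)$. The second
term is constant. Since $D_*(\eps p-\Phi_*)=r-\pa_t\Phi_*$, the last three terms
have derivatives
\[
\iint f\big(r-\pa_t\Phi_*+\eps\tE\cdot\na_vp\big),\qquad
-\iint f_*r,\qquad \int\rho_*\pa_t\Phi_* .
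\]
Let $j_*=\int vf_*\,dv$ and $r_1=\int F'(\omega_*)r\,dv=O(\eps^N)$. Then
$\pa_t\rho_*+\na\cdot j_*=r_1$. As $\int f_*\na_v\omega_*\,dv=0$, we have
\[
\eps\iint f_*\tE\cdot\na_vp=-\int j_*\cdot\tE=\int\tP\,(\pa_t\rho_*-r_1).
\]
The two Poisson equations give
\begin{equation}\label{canc}
\int\big(\tP\,\pa_t\rho_*-\tilde\rho\,\pa_t\Phi_*\big)
=-\int\pa_t(e^{\Phi_*})\,\big(e^{\tP}-1-\tP\big).
\end{equation}
Altogether,
\[
\frac d{dt}H^+=\iint r\tf-\int r_1\tP
-\int\pa_t(e^{\Phi_*})\big(e^{\tP}-1-\tP\big)+\eps\iint\tf\,\tE\cdot\na_vp .
\]
By Proposition~\ref{app} and Lemma~\ref{coer}, the first three terms are
$O(\eps^N\sqrt h+\eps h)=O(\eps h)$. In the fourth, the leading part of $p$ gives
$\eps(\Bc+\Bc')$. The remainder gives
$O(\eps^{3/2}\|\tf\|_2\|\tE\|_2)=O(\eps h)$.
\end{proof}

\begin{lem}\label{gron}
Let $\kappa\in\{2,6\}$ and $h(t)=\eps^N+\max_{[0,t]}H^+$. Suppose that, whenever
$h(t)\le\eps^\kappa$,
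\begin{equation}\label{goal}
|\Bc'(t)|\le Ch(t),\qquad
\Big|\int_0^t\Bc\Big|\le C\eps^{-1/2}h(t)+C\int_0^th .
\end{equation}
Then there is $\eta>0$ such that $H(0)\le\eta\eps^\kappa$ implies
$H(t)\le C(H(0)+\eps^N)$ on $[0,T/\eps]$.
\end{lem}

\begin{proof}
As long as $h\le\eps^\kappa$, we have
$h(t)\le h(0)+C\sqrt\eps\,h(t)+C\eps\int_0^th$, and so
$h(t)\le2e^{2CT}h(0)$. For small $\eta$ and $\eps$, this is less than
$\eps^\kappa/2$. We conclude by continuity of $h$.
\end{proof}

\section{From the Vlasov-Poisson equation to the KdV equation}\label{s3}

\subsection{Rigorous derivation}

In dimension one, the hypothesis involves no corrector. Set
\[
H_1(t)=H\Big(f(t)\,\Big|\,\frac{v^2}2+\eps\chi\frac{v}{v-c}\beta,\ \eps\beta\Big).
\]

\begin{thm}\label{kdv}
Let $d=1$ and assume {\rm(H1)} and {\rm(H2)}. There are $\eps_0,\eta,C>0$ such
that, for $\eps<\eps_0$, every weak solution of \eqref{VP} with
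$\|f(0)\|_\infty\le K$ and $H_1(0)\le\eta\eps^2$ satisfies, on $[0,T/\eps]$,
\[
H_1(t)\le C\big(H_1(0)+\eps^4\big),\qquad H(t)\le C\big(H(0)+\eps^N\big).
\]
In particular,
$\|\eps^{-1}\Phi(t)-\beta(t)\|_2^2\le C(\eps^{-2}H_1(0)+\eps^2)$.
\end{thm}

\subsection{Proof of Theorem \ref{kdv}}

By \eqref{Fen} and $\pa_\omega R=f-F(\omega)$,
\[
R(f,\omega)\le2R(f,\omega')+C|\omega-\omega'|^2 .
\]
The electron term equals $\sup_z(ze^\Phi-e^{\Psi+z}+e^\Psi)$, so it obeys the
same inequality for bounded $\Psi,\Psi'$. By Proposition~\ref{app}(1), it follows
that $H\le2H_1+C\eps^4$ and $H_1\le2H+C\eps^4$. It is therefore enough to prove
\eqref{goal} with $\kappa=2$.

\medskip\noindent{\bf Study of $\Bc'$.}
By Lemma~\ref{coer},
\[
\|\tE\|_\infty\le\|\pa_x^2\tP\|_1
\le C\eps^{-1}\big(\|\tilde\rho\|_1+\|\tP\|_1\big)\le C\sqrt h/\eps\le C .
\]
Since $\na\chi$ is supported in $\{|v|\ge a_1\}$, we get $|\Bc'|\le Ch$.

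\medskip\noindent{\bf Study of $\Bc$.}
Let $\varpi(v)=\chi(v)(g(v)-g(0))/v$, which is smooth, and set
\[
\mathcal K(t)=\iint\beta\,\varpi\,R(f,\omega_*)=O(h(t)).
\]
Put $D=D_0+E\pa_v$. By \eqref{R} and renormalization,
$D[R(f,\omega_*)]=\tf\,(r+\tE\,\pa_v\omega_*)$. The function $D(\beta\varpi)$ is
bounded, and $\pa_v\omega_*=v+O(\eps)$. Hence
\[
\frac{d\mathcal K}{dt}=\Bc-g(0)\iint\beta\chi\tf\,\tE+O(h)
=\Bc-g(0)\int\beta\tilde\rho\,\tE+O(h).
\]
By the Poisson equation,
\[
\int\beta\tilde\rho\,\tE=-\frac\eps2\int\pa_x\beta\,|\tE|^2
+\int\pa_x(\beta e^{\Phi_*})\big(e^{\tP}-1-\tP\big)=O(h).
\]
Integrating in time gives \eqref{goal}, and Lemma~\ref{gron} concludes the
proof. \qed

\section{From the Vlasov-Poisson equation to the ZK equation}\label{s4}

\subsection{Rigorous convergence result}

\begin{thm}\label{main}
Let $d=3$ and assume {\rm(H1)} and {\rm(H2)}. Let $\varphi$ be a smooth solution
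of \eqref{ZK} on $[0,T]\times\T^3$, and let $N\ge7$ and $K>0$. There are
$\eps_0,\eta,C>0$ such that, for $\eps<\eps_0$, every weak solution of \eqref{VP}
with
\[
\|f(0)\|_\infty\le K,\qquad H(0)\le\eta\,\eps^6
\]
satisfies
\[
H(t)\le C\big(H(0)+\eps^N\big)\qquad\text{for all }t\in[0,T/\eps].
\]
\end{thm}

\begin{rque}
The datum $f(0)=f_*(0)$ has $H(0)=0$. Admissible data need not be smooth or
compactly supported, and they may contain ions moving at the sound speed.
The constants depend on $\mu$, and we claim no uniformity as its temperature
tends to zero.
\end{rque}

Lemma~\ref{coer} and Proposition~\ref{app}(1) give the following consequence.

\begin{coro}
Under the same assumptions, uniformly on $[0,T/\eps]$,
\[
\Big\|\frac\Phi\eps-\beta\Big\|_{L^2_x}\le C\eps,\qquad
\Big\|\frac{f-\mu}\eps-\frac{\pa_{v_1}\mu}{v_1-c}\,\beta\Big\|_{L^2_{x,v}}
\le C\sqrt\eps .
\]
\end{coro}

\subsection{Proof of Theorem \ref{main}}

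We prove \eqref{goal} with $\kappa=6$. Throughout, $H\le h$ and
$\eps^N\le h\le\eps^6$.

\medskip\noindent{\bf Study of the electric field and of $\Bc'$.}
We have $\Lambda\tP=\rho_{\rm in}+\rho_{\rm out}-\nu$, where
$\nu=e^\Phi-e^{\Phi_*}-\tP$. By Lemma~\ref{coer}, $\|\tP\|_\infty\le C\eps$, and so
\[
\|\rho_{\rm in}\|_2\le C\sqrt h,\qquad \|\nu\|_2\le C\eps\sqrt h,\qquad
\|\rho_{\rm out}\|_{6/5}\le Ch^{5/6}.
\]
For $j\le2$, the operator $\na^j\Lambda^{-1}$ has norm at most $\eps^{-j/2}$ on
$L^2$. Write $\tE=E'+E''$ with $E''=-\na\Lambda^{-1}\rho_{\rm out}$. The Sobolev
embedding $H^1(\T^3)\subset L^6$ and its dual give
\[
\|E'\|_6\le C\sqrt h/\eps,\qquad \|E''\|_2\le Ch^{5/6}/\eps\le C\eps\sqrt h .
\]
On $\T^3\times\{a_1\le|v|\le a_2\}$, the norms of $f$ in $L^{6/5}$ and $L^2$ are
$O(h^{5/6})$ and $O(\sqrt h)$. Hence $|\Bc'|\le C(h^{4/3}/\eps+\eps h)\le Ch$.
We also have $\|\tf\|_3\le Ch^{1/3}\le C\eps^2$, $\|\tf\|_\infty\le C$ and
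$|\na\Phi_*|\le C\eps$. Therefore
\begin{equation}\label{field}
\|\tE+\na\Lambda^{-1}\rho_{\rm in}\|_2\le C\sqrt{\eps h},\qquad
\|E\tf\|_{L^2(\T^3\times B)}\le C\eps\sqrt h .
\end{equation}

\medskip\noindent{\bf Study of $\Bc$.}
The pointwise bound is only $|\Bc|\le C\eps^{-1/2}h$. The next lemma removes the
loss on time intervals of unit length. Fix $0\le\theta\in C_c^\infty(0,2)$ with
$\sum_{n\in\mathbb Z}\theta(t-n)=1$.

\begin{lem}\label{key}
Suppose that $H\le h$ on $[n,n+2]\subset[0,T/\eps]$, where
$h\in[\eps^N,\eps^6]$ is a constant. Then
\[
\Big|\int\theta(t-n)\,\Bc(t)\,dt\Big|\le Ch .
\]
\end{lem}

\begin{proof}
We translate time so that $n=0$, and we set $m(v)=-F'(|v|^2/2)\ge0$. In this
proof $\langle\cdot,\cdot\rangle$ is the scalar product of
$L^2(\R\times\T^3\times B)$, and $\|\zeta\|_m^2=\langle m\zeta,\zeta\rangle$.

\smallskip\noindent\emph{Step 1: localization in time.}
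Choose $\sigma\in C_c^\infty(0,2)$ equal to $1$ on the support of $\theta$, and set
\[
u=\sigma\chi\tf,\qquad \psi=\Lambda^{-1}\int u\,dv,\qquad
\gamma=\theta\beta g,\qquad \Dc=D_0+1 .
\]
Then $\|\na^j\psi(t)\|_2\le C\eps^{-j/2}\sqrt h$ for $j\le2$. By \eqref{field},
it suffices to prove that $\langle\gamma u,\pa_1\psi\rangle=O(h)$. The function
$\gamma$ does not depend on $v_\perp$, so $D_0\gamma$ is bounded uniformly in
$\eps$.

We have $D_0\tf=-\na_v\cdot(E\tf)-\tE\cdot\na_vf_*-F'(\omega_*)r$ and
$\na_v\mu=-mv$. Consequently,
\begin{equation}\label{equ}
\Dc u=-m\,v\cdot\na\psi+\Sigma,\qquad
\Sigma=(\sigma+\sigma')\chi\tf+S_0+\na_v\cdot S_1,
\end{equation}
where $S_1=-\sigma\chi E\tf$ and
\[
S_0=\sigma\tf E\cdot\na\chi+\na\psi\cdot\na_v(f_*-\mu)
-(\sigma\tE+\na\psi)\cdot\na_vf_*-\sigma F'(\omega_*)r .
\]
All these terms are compactly supported in $(0,2)\times\T^3\times B$. By
\eqref{field} and $|\na_v(f_*-\mu)|\le C\eps$,
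\begin{equation}\label{S}
\|S_0\|_2\le C\sqrt{\eps h},\qquad \|S_1\|_2\le C\eps\sqrt h .
\end{equation}

The flow of $D_0$ is $(x,v)\mapsto(x+A(s)v,\Theta(s)v)$, where $\Theta(s)$ is a
rotation about $b$ and $A(s)=\int_0^s\Theta$. Note that $|A(s)|\le|s|$. Thus
\[
\Dc^{-1}\zeta(t,x,v)=\int_0^\infty e^{-s}\,
\zeta\big(t-s,\,x+A(-s)v,\,\Theta(-s)v\big)\,ds .
\]
The inverse of the adjoint $\Dc^*=1-D_0$ is given by the reversed flow. Both
inverses commute with $m$ and are contractions for $\|\cdot\|_m$. They are
bounded on $L^\infty_tL^2_{x,v}$ and on $L^\infty_tH^1_{x,v}$, uniformly in $\eps$.

Call a function $\zeta$ on $\R\times\T^3\times B$ \emph{admissible} if
\[
\sup_t\|\zeta\|_{L^2_{x,v}}\le C\sqrt{h/\eps},\qquad
\sup_t\|\zeta\|_{H^1_{x,v}}\le C\sqrt h/\eps .
\]
The functions $v\cdot\na\psi$ and $\gamma\pa_1\psi$ are admissible. So are their
images under compositions of $\Dc^{-1}$ and $(\Dc^*)^{-1}$. In dimension six
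$H^1\subset L^3$, so an admissible $\zeta$ satisfies
$\|\zeta(t)\|_3^3\le Ch^{3/2}\eps^{-3}\le Ch$. We apply \eqref{Fen} with $z$ a
small multiple of $\zeta$, and use $|F'(\omega_*)|\le m+C\eps$ and \eqref{S}.
This gives, for every $\alpha>0$ and every admissible $\zeta$,
\begin{equation}\label{dual}
|\langle u,\zeta\rangle|+|\langle\Sigma,\zeta\rangle|
\le\alpha\|\zeta\|_m^2+C_\alpha h .
\end{equation}

\smallskip\noindent\emph{Step 2: the time derivative.}
Define
\[
z=\Dc^{-1}\psi,\qquad w=(\pa_t+1)z,\qquad q=\pa_1z,\qquad
\xi=-\Dc^{-1}(v\cdot\na\psi).
\]
Since $\psi$ does not depend on $v$, we have $\xi=w-\psi$. By \eqref{equ},
\begin{equation}\label{dec}
u=m\xi+\Dc^{-1}\Sigma .
\end{equation}
Testing against $\xi$ gives
$\|\xi\|_m^2=\langle u,\xi\rangle-\langle\Sigma,(\Dc^*)^{-1}\xi\rangle$.
Using \eqref{dual} with $\alpha=1/4$, we obtain $\|\xi\|_m^2\le Ch$. Hence
\begin{equation}\label{w}
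\|w\|_m^2+\|z\|_m^2+\|\psi\|_m^2\le Ch .
\end{equation}

\smallskip\noindent\emph{Step 3: the parallel derivative.}
We claim that
\begin{equation}\label{q}
\|q\|_m^2\le Ch .
\end{equation}
Take the Fourier transform in $(t,x)$, with dual variables $(\lambda,k)$, and set
\[
\Gamma_\pm(v)=\int_0^\infty e^{-(1+i\lambda)s\mp ik\cdot A(\pm s)v}\,ds .
\]
Then $\hat z=\Gamma_-\hat\psi$. The change of variable $v=\Theta(s)v'$ gives
$\int\widehat{\Dc^{-1}\Sigma}\,dv=\int\Gamma_+\hat\Sigma\,dv$. Integrating
\eqref{dec} in $v$, we find
\begin{equation}\label{disp}
\Big(1+\eps|k|^2+\int m-(1+i\lambda)\int m\Gamma_-\Big)\hat\psi
=\int\Gamma_+\hat\Sigma\,dv .
\end{equation}
In $\Gamma_\pm$, the variable $v_1$ appears only through the factor
$e^{-isk_1v_1}$. For $k_1\ne0$, Plancherel's theorem in $v_1$ therefore gives
\begin{equation}\label{av}
\|\Gamma_\pm\|_{L^2(B)}\le C|k_1|^{-1/2},\qquad
\|\na_v\Gamma_+\|_{L^2(B)}\le C|k|\,|k_1|^{-1/2}.
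\end{equation}
Since $m$ is smooth and compactly supported, we also have
\[
\Big|\int m\Gamma_-\,dv\Big|\le C\int_0^\infty\frac{ds}{(1+s|k_1|)^2}
\le\frac{C_0}{|k_1|}.
\]

If $|k_1|\le2C_0|1+i\lambda|$, then $|\hat q|\le2C_0|\hat w|$, and \eqref{w}
applies. Otherwise, the bracket in \eqref{disp} has modulus at least
$\frac12(1+\eps|k|^2)$. Let $\Sigma_0=(\sigma+\sigma')\chi\tf+S_0$. By \eqref{av}
and $|k|/(1+\eps|k|^2)\le\eps^{-1/2}$, we then have
\[
\int m|\hat q|^2\,dv\le C|k_1|\,|\hat\psi|^2
\le C\big(\|\hat\Sigma_0\|_{L^2_v}^2+\eps^{-1}\|\hat S_1\|_{L^2_v}^2\big).
\]
We integrate in $\lambda$, sum in $k$ and use \eqref{S}. This proves \eqref{q}.

\smallskip\noindent\emph{Step 4: the cancellation.}
By \eqref{dec},
\[
\langle\gamma u,\pa_1\psi\rangle=-\langle m\gamma\psi,\pa_1\psi\rangle
+\langle\Sigma,\zeta\rangle+\langle m\gamma w,\pa_1\psi\rangle,\qquad
\zeta=(\Dc^*)^{-1}(\gamma\pa_1\psi).
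\]
The first term is $O(h)$ after an integration by parts in $x_1$. For the second,
we use $\pa_1\psi=\Dc q$ and $\Dc=2-\Dc^*$ to write
\[
\zeta=-\gamma q+(\Dc^*)^{-1}\big((2\gamma-D_0\gamma)q\big).
\]
So $\|\zeta\|_m^2\le Ch$ by \eqref{q}. Since $\zeta$ is admissible, \eqref{dual}
gives $\langle\Sigma,\zeta\rangle=O(h)$.

For the third term, note that $z$, $\pa_tz=w-z$, $\pa_1z=q$ and $D_0z=\psi-z$
all have $\|\cdot\|_m$ norm $O(\sqrt h)$. We write
\[
\langle m\gamma w,\pa_1\psi\rangle=-\langle m\,\pa_1(\gamma z),\psi\rangle
+\langle m\gamma\,\pa_tz,q\rangle+\langle m\gamma\,\pa_tz,\pa_1D_0z\rangle .
\]
The first two terms on the right are $O(h)$. The vector fields $\pa_t$, $\pa_1$
and $D_0$ commute, so
\[
2\,\pa_tz\;\pa_1D_0z=\pa_1(\pa_tz\,D_0z)+D_0(\pa_tz\,\pa_1z)
-\pa_t(\pa_1z\,D_0z).
\]
All three fields preserve the measure $m\,dt\,dx\,dv$. Integrating by parts moves
the outer derivatives onto $\gamma$, and leaves products of first derivatives of
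$z$. The last term is therefore $O(h)$ as well. This computation is justified by
mollifying $\psi$ in $(t,x)$, which commutes with $\Dc^{-1}$.
\end{proof}

\medskip\noindent{\bf Conclusion.}
Let $h(t)$ be as in Lemma~\ref{gron}, with $h(t)\le\eps^6$. We split
$\int_0^t\Bc$ with the partition of unity. By Lemma~\ref{key} and the
monotonicity of $h$, the indices with $[n,n+2]\subset[0,t]$ contribute at most
\[
C\sum_nh(n+2)\le Ch(t)+C\int_0^th .
\]
The remaining pieces occupy a set of times of measure at most $4$, and
contribute at most $C\eps^{-1/2}h(t)$. This proves \eqref{goal}, and
Theorem~\ref{main} follows from Lemma~\ref{gron}. \qed

\section{Appendix A: the condition on the equilibrium}

The next result shows that (H2) cannot be relaxed, except possibly to an
equality. It also shows that $c$ is the only possible speed.

\begin{prop}
Assume {\rm(H1)} only. Consider weak solutions with $\|f(0)\|_\infty\le K$ and
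$H(f(0)\,|\,|v|^2/2,0)\le K\eps^2$. Suppose that for some $c'\ge0$, along a
sequence $\eps\to0$,
\[
\eps^{-1}\Phi(\tau/\eps,\,y+c'\tau b/\eps)\rightharpoonup\varphi
\quad\text{in }L^2((0,T)\times\T^d),\qquad \pa_1\varphi\not\equiv0 .
\]
Then $c'\ge a$ and $\int\mu\,(c'-v_1)^{-2}dv=1$. In particular,
$\int\mu\,(a-v_1)^{-2}dv\ge1$.
\end{prop}

\begin{proof}
Up to a constant, this entropy equals $\mathcal E+\iint Q(f)$, so it stays below
$K\eps^2$. We apply Lemma~\ref{coer} with $p=0$, $\Phi_*=0$ and any $a_1>a$.
The function $u_\eps=(f-\mu)/\eps$ is bounded in $L^2$, and its mass in
$\{|v|\ge a_1\}$ is $O(\eps)$. Moreover $\|E\|_2$ and $\|\Phi\|_\infty$ tend
to $0$. In the variables $(\tau,y)$,
\[
\eps\pa_\tau u_\eps+(v-c'b)\cdot\na u_\eps+\eps^{-1/2}\Omega u_\eps
-\eps^{-1}\na\Phi\cdot\na_v\mu=-\na_v\cdot(Eu_\eps),
\]
and the right-hand side tends to $0$ in distributions. A weak limit $u$ of
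$u_\eps$ thus satisfies $\Omega u=0$. Applying $\Pi$ before passing to the limit,
and using the Poisson equation, we get
\[
(v_1-c')\pa_1u=\pa_1\varphi\,\pa_{v_1}\mu,\qquad \int u\,dv=\varphi .
\]
Take a non-zero Fourier coefficient of $\varphi$ with $k_1\ne0$. It follows that
$\pa_{v_1}\mu/(v_1-c')$ belongs to $L^2$ and has integral $1$. The first
property excludes $0<c'<a$. The second excludes $c'=0$, because $\int F'<0$.
An integration by parts ends the proof.
\end{proof}

\section{Appendix B: cold ions to all orders}

In this appendix $d=3$ and $c=I_n=1$, and $\varphi$ is a smooth solution of the
corresponding equation \eqref{ZK}. Given $u_*(t,x)$ and $\Phi_*(t,x)$, let $H_c$
be defined as $H$, with $\frac12|v-u_*|^2f$ in place of $R(f,\omega_*)$. Up to
the choice of correctors, $\eps^{-2}H_c$ is the functional of
\cite[Theorem 3.3]{HK}, where the remainder is $\sqrt\eps$.

\begin{thm}
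For every $N\ge2$ there are smooth functions $u_*=\eps\beta b+O(\eps^{3/2})$ and
$\Phi_*=\eps\beta+O(\eps^2)$ such that, for small $\eps$, every weak solution
with $H_c(0)\le K\eps^2$ satisfies $H_c(t)\le C(H_c(0)+\eps^N)$ on $[0,T/\eps]$.
\end{thm}

\begin{proof}
We first solve the pressureless Euler-Poisson system to all orders, in the
notation of Proposition~\ref{app}. Let $u=\eps U$, $\Phi=\eps\phi$ and
$\rho=e^\Phi-\eps\Delta\Phi$. The momentum equation is
\[
(-\pa_1+\delta^2\pa_\tau+\delta^2U\cdot\na)U+\na\phi=\delta^{-1}U\wedge b .
\]
With $\bar U_1=\bar\varphi$ at $\tau=0$, it determines $U$ from $\phi$. Set
$M=U_1-\phi$ and $J=(b\wedge\na\phi)\cdot\na M$. Then
\begin{gather*}
U_\perp=\delta\,b\wedge\na\phi+\delta^2\na_\perp\pa_1\phi
-\delta^3\,b\wedge\na\pa_1^2\phi+\Oc(\delta^4),\\
\pa_1M=\delta^2(\pa_\tau U_1+U_1\pa_1U_1+\delta J)+\Oc(\delta^4),\\
M=\bar\varphi-\bar\phi-\delta\int_0^\tau\bar J\,d\tau'+\Oc(\delta^2).
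\end{gather*}
The continuity equation becomes
\[
\Zc(\phi)+\pa_\tau M+2M\pa_1\phi+\delta J+\Oc(\delta^2)=0 .
\]
It holds at orders $0$ and $1$ with $\phi_0=\varphi$ and $\phi_1=0$. At order
$j\ge2$ it prescribes $\pa_\tau\bar\phi_j+\Zc'(\varphi)\phi_j^\circ$, and we
solve for $\bar\phi_j$ and $\phi_j^\circ$. Truncation gives $(\rho_*,u_*,\Phi_*)$.
The Poisson equation is exact, and the other two residuals are $O(\eps^{N+1})$.

We now repeat the proof of Lemma~\ref{ent} with $\omega_*=\frac12|v-u_*|^2$ and
$Q=0$. This gives a majorant $H^+$ of $H_c$ with
\[
\frac d{dt}H^+=\iint fr-\int\tilde\rho\,\pa_t\Phi_*
-\int(\rho_*+\tilde\rho)\,u_*\cdot\tE ,
\]
where $|r|\le C\eps|v-u_*|^2+C\eps^{N+1}|v-u_*|$. Let $Y=\int(e^{\tP}-1-\tP)$.
We use the continuity equation for $\rho_*$, identity \eqref{canc}, and
\[
-\int\tilde\rho\,u_*\cdot\tE
=\eps\int\Big(\tE\otimes\tE-\frac{|\tE|^2}2\,{\rm Id}\Big):\na u_*
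-\int\na\cdot(e^{\Phi_*}u_*)\big(e^{\tP}-1-\tP\big).
\]
Since $\int|\tP|+\int\rho\le C(1+Y)$, we obtain
$\frac d{dt}H^+\le C\eps(H_c+Y+\eps^N)$.

It remains to see that $Y\le CH_c$ as long as $H_c\le\eps^{3/2}$. On
$\{\tP\ge-1\}$ this holds pointwise. The set $\{\tP<-1\}$ has measure $O(H_c)$.
The H\"older and Sobolev-Poincar\'e inequalities then give
\[
\int(\tP+1)_-\le CH_c^{5/6}(H_c/\eps)^{1/2}\le CH_c .
\]
Gronwall's lemma and the continuity of $H^+$ conclude the proof.
\end{proof}

\end{document}
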